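# A short proof that online TSP with known locations is 3/2-competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bampis, Escoffier, Hahn and Xefteris proved that online TSP has a 3/2-competitive algorithm, in every metric space and in both the open and closed variants, when the request locations are known in advance but the release times are not. We give a one-paragraph proof with no case distinction. The algorithm pretends that all missing requests are released now, waits until the time is half the resulting optimum, and then follows the resulting optimal order. The proof only truncates release times and delays a schedule, so it also covers several servers and dial-a-ride. We also give a short, case-free analysis of the original algorithm.

## 1. Known results and what is new

Online TSP was introduced by Ausiello et al. [2]. For known locations on the line, Gouleakis, Lakis and Shahkarami [6] obtained the optimal ratio 3/2 in the closed variant, and the ratio 5/3 in the open variant. The main theorem of Bampis, Escoffier, Hahn and Xefteris [4, Section 4] is that their Algorithm 1 is 3/2-competitive for both variants in every metric space. They note that it also works for discrete spaces and asymmetric distances. The ratio is optimal for deterministic algorithms, by [6] in the closed variant and [4] in the open variant.

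The proof in [4] is the simplest earlier one I know. Their algorithm uses one criterion to choose a departure time and a second to choose a route, both based on the "released fraction" of a route. Their analysis has two parts:

- It bounds the optimum from below in two cases. One case locates the optimal server on its route by an ε-argument.
- It bounds the online cost in two further cases, according to whether the server waits on its route.

Bampis et al. [5] later extended this algorithm to restricted families of routes, obtaining better running times and guarantees under erroneous predictions. Their analysis builds on the same argument and has additional subcases.

**This paper contributes the following.**

1. **A simpler algorithm and proof for the full 3/2 bound (Theorem 1).** One offline optimum determines both the departure time and the route. The proof needs no route lengths, released fractions, server positions or cases. It covers both variants and all the spaces above, with no additive constant.
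2. **A case-free proof for Algorithm 1 of [4] itself (Theorem 2).** This recovers the theorem of [4] in its literal form. Theorems 1 and 2 are proved independently.
3. **A wider scope (Corollary 3).** The proof of Theorem 1 applies unchanged to several servers, handling times and dial-a-ride.

Waiting at the origin and then committing to one order is the strategy of [4]. Waiting until the time is a fixed multiple of an offline value is a classical idea, used in SMARTSTART [1] and later in LAZY [3]. The new step is to take that value to be the optimum *with all release times truncated at the current time*.

No external result is used in any proof. The known lower bounds are reproved in the appendix for completeness.

## 2. The model

A server with at most unit speed is at the origin $O$ of a space with distance $d$ at time 0. Request $i\in\{1,\dots,n\}$ has a location $p_i$, known from the start, and a release time $r_i\ge 0$, learned only at time $r_i$. The server must visit each $p_i$ at time $r_i$ or later. In the *closed* variant it must then return to $O$, and in the *open* variant it need not. The cost is the finishing time.

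An order $\sigma$ of the requests defines a route $x_0,\dots,x_N$, where $x_0=O$ and $x_j=p_{\sigma(j)}$ for $1\le j\le n$. In the open variant $N=n$. In the closed variant $N=n+1$ and $x_N=O$.

A *schedule* is an order together with times $s_0,\dots,s_N\ge0$ such that
$$s_j\ge s_{j-1}+d(x_{j-1},x_j)\qquad(1\le j\le N).$$
It *departs* at $s_0$ and *ends* at $s_N$. It is *feasible* if $s_j\ge r_{\sigma(j)}$ for $1\le j\le n$. To *delay* it by $\delta\ge0$ is to add $\delta$ to every $s_j$.

The offline optimum $Z$ is the earliest end of a feasible schedule. In particular, $r_i\le Z$ for every $i$.

To *follow $\sigma$ from time $T$* is to leave $O$ at time $T$ and traverse the route at full speed, waiting at each request until it is released. This can be done online, and it makes each $s_j$ in turn as small as the constraints allow. By induction on $j$:

> **(F)** Following $\sigma$ from time $T$ ends no later than any feasible schedule that has order $\sigma$ and departs at time $T$ or later.

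We never use symmetry of $d$, and our server never stops or turns between two points of its route. Asymmetric and discrete spaces are therefore included.

## 3. The short proof

Let $Z_t$ be the offline optimum for the truncated release times $\min(r_i,t)$. These are known at time $t$: every missing request is treated as released now.

> **Algorithm.** Wait at $O$ until the first time $T$ with $Z_T\le 2T$. Take a schedule $S$ attaining $Z_T$, and follow its order from time $T$.

Lowering release times cannot increase the optimum, so $Z_t\le Z$ and $Z_t\le Z_{t+\delta}$ for $\delta\ge0$. Delaying a schedule gives $Z_{t+\delta}\le Z_t+\delta$. Thus $Z_t$ is bounded and continuous, and the first time $T$ exists.

**Theorem 1.** *In both variants, the algorithm finishes by time $\tfrac32Z$.*

**Proof.** Since $Z_{Z/2}\le Z$, we have $T\le Z/2$. Delay $S$ by $Z-T$. The delayed schedule departs no earlier than $Z-T\ge T$. It is feasible for the true release times, because it serves request $i$ no earlier than
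$$\min(r_i,T)+(Z-T)\;=\;\min(r_i+Z-T,\;Z)\;\ge\; r_i .$$
By (F), the algorithm finishes by
$$Z_T+(Z-T)\;\le\;Z+T\;\le\;\tfrac32Z.\qquad\blacksquare$$

The delay $Z-T$ occurs only in the analysis, and the algorithm does not need to know it.

As in [4], the algorithm does not run in polynomial time, but it can be implemented by enumerating orders. Suppose an order has route length $\ell$, of which $b_i$ lies after request $i$. Its best finishing time for the truncated release times is
$$\max\Big\{\ell,\ \max_i\big(\min(r_i,t)+b_i\big)\Big\}.$$
Between releases, $Z_t$ is therefore an explicit piecewise linear function of $t$. The planned departure time needs updating only when a request is released.

## 4. The original algorithm

Let $\ell_\sigma$ be the length of the route of $\sigma$. Let $u_\sigma(t)$ be the length of the part of the route after its first request that is unreleased at time $t$, with $u_\sigma(t)=0$ if all requests are released.

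> **Algorithm 1 of [4].** Wait at $O$ until the first time $T$ at which some order $\sigma$ satisfies $u_\sigma(T)\le \ell_\sigma/2\le T$. Then follow an order that minimizes, over all orders $\sigma$, the *score* $\max\{\ell_\sigma/2,\,u_\sigma(T)\}$.

This differs from [4] only in notation. Their released fraction $\alpha_\sigma$ satisfies $u_\sigma=(1-\alpha_\sigma)\ell_\sigma$, with $\alpha_\sigma=1$ when $\ell_\sigma=0$. So their condition $\alpha_\sigma\ge\frac12$ reads $u_\sigma\le\ell_\sigma/2$, and their objective $(1-\min\{\alpha_\sigma,\frac12\})\ell_\sigma$ is the score.

**Theorem 2.** *In both variants, and however ties are broken, Algorithm 1 of [4] finishes by time $\tfrac32Z$.*

**Proof.** Let $\pi$ be the order of an optimal schedule. That schedule serves any request unreleased at time $t$ after $t$, and still ends at $Z$. Hence
$$\ell_\pi\le Z\qquad\text{and}\qquad u_\pi(t)\le Z-t\quad(0\le t\le Z).$$
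So $\pi$ satisfies the departure condition at time $Z-\ell_\pi/2$, which gives $T\le Z-\ell_\pi/2$. The score of $\pi$ is therefore at most $Z-T$. The order that triggers departure has score at most $T$. Thus the score $m$ of the chosen order satisfies
$$m\le\min(T,\,Z-T)\le Z/2 .$$

Consider the schedule that traverses the chosen route at full speed, without waiting, and ends at $Z+m$. The route has length at most $2m$, so this schedule departs no earlier than $Z-m\ge T$. Every request unreleased at $T$ lies within the last $m$ units of the route, so it is reached no earlier than $Z$. The schedule is therefore feasible. By (F), the algorithm finishes by $Z+m\le\frac32Z$. $\blacksquare$

The inequalities $m\le T$ and $m\le Z-T$ also appear in [4]. Here, testing the single time $Z-\ell_\pi/2$ replaces their first case distinction and its ε-argument. Comparing with one late schedule replaces their second case distinction.

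## 5. A consequence of the short proof

The proof of Theorem 1 uses only four facts:

- Lowering release times preserves feasibility.
- Schedules can be delayed.
- Every release time is at most $Z$.
- Property (F) holds.

These facts hold for more general problems. Suppose there are $k$ servers with given starting points, speeds and capacities. Each request is either a visit or a non-preemptive ride from a pickup point to a delivery point. A request may have handling times, and its service cannot begin before its release. Everything except the release times is known in advance. The cost is the time at which the last server finishes, with or without a required return.

**Corollary 3.** *This problem has a deterministic 3/2-competitive algorithm.*

**Proof.** Replace an order by a *plan*: an assignment of requests to servers, together with a sequence of stops for each server. Each sequence must respect the server's capacity and put every pickup before its delivery. There are finitely many plans, and they do not depend on the release times.

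A schedule gives starting times to the stops of a plan, with consecutive stops separated by at least the handling and travel time. It departs when its first server departs and ends when its last server finishes. The first three facts are immediate, and (F) holds by the same induction along each server's sequence. Section 3 now applies word for word, with each server waiting at its own starting point until $T$. $\blacksquare$

## Appendix: the ratio 3/2 is optimal

These constructions are not new and are not used above. They concern deterministic algorithms in the model of Section 2.

**Open variant (from [4]).** Take a circle of circumference 3 with equally spaced points $O,A,B$, and requests at $A$ and $B$. Release nothing before time 1. By symmetry, assume that the server is then on the short arc $OA$, so its distance from $B$ is at least 1. Release $B$ at time 1 and $A$ at time 2. The optimum is 2. The algorithm serves nothing before time 2, so it finishes no earlier than time 3.

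**Closed variant (after [6]).** Fix an integer $h\ge1$. On the real line with origin 0, put a request at each multiple $x$ of $1/h$ in $[-1,1]$, with release time $2-|x|$. Let $z(t)$ be the server's position, and let $\tau$ be the first time with $|z(\tau)|=2-\tau$. Then $1\le\tau\le2$, and nothing is served before $\tau$. By symmetry, assume $z(\tau)=a:=2-\tau\ge0$.

If $a>0$, let $y\ge0$ be the largest request location less than $a$, and postpone its release to $4-y$. Its original release time exceeds $\tau$, so the algorithm's behaviour through time $\tau$ is unchanged. With or without this postponement, the full-speed walk $0\to-1\to1\to0$ serves every request. Hence $Z\le4$.

If $a=0$, the server is at 0 at time 2 and must still visit $\pm1$, so its cost is at least 6. If $a>0$, one of the following holds.

- It serves $y$ before $-1$. The cost is at least $(4-y)+(y+1)+1=6$.
- It serves $-1$ before $1$. The cost is at least $\tau+(a+1)+2+1=6$.
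- It serves $1,-1,y$ in this order. The cost is at least
$$\tau+(1-a)+2+(1+y)+y=6-2(a-y)\ge6-2/h .$$

Since $h$ is arbitrary, no ratio below 3/2 is possible.
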